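# Minimal representation of three fermion families in the Pati-Salam model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest anomaly-free fermion representations of $SU(4')\times SU(4)_L\times SU(4)_R$ whose chiral part is three standard families. All embeddings of the standard model and all irreducible representations are allowed. The minimum is 96 Weyl fermions, compared with 144 in the known three-family construction, and exactly two representations attain it. One of them contains no repeated multiplet. For it we give a renormalizable Lagrangian that makes every exotic particle heavy, accommodates the fermion masses and the CKM and PMNS matrices, and conserves baryon number perturbatively. Its three gauge couplings are asymptotically free at one loop.

## I. Introduction

Pati and Salam [1] proposed the gauge group
$$G=SU(4')\times SU(4)_L\times SU(4)_R ,\tag{1}$$
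with lepton number as the fourth color and two families of fermions. Li and Zhang [2] asked how three families can be represented in this group. They suggested a $4\times4$ fermion matrix and left open how the new gauge bosons become heavy. As an ordinary Dirac field, that matrix has 32 Weyl components, while three families need 45. It is also anomalous (Sec. VI).

The closest other work is the following.

- Three copies of $(4,4,1)+(\bar4,1,\bar4)+(1,\bar4,4)$ give three families with 144 Weyl fermions [3–5]. This is the smallest three-family content for $G$ that we know in the literature. In the supersymmetric version of Ref. [4], an unwanted $U(1)$ stays unbroken.
- Bifundamental models based on $SU(a)\times SU(b)\times SU(c)$ were surveyed in Ref. [6]. The smallest there is the $SU(4)\times SU(3)\times SU(3)$ model of Ref. [7], with 108 fermions.
- The semisimple gauge algebras acting on exactly 48 fermions were classified in Ref. [8], and the method extends to any prescribed spectrum [9]. The list includes the $Sp(6)$ models studied in Ref. [10], and a model with three right-handed families in an $SU(4)$ sextet.
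- Fonseca [11] allowed arbitrary vector-like fermions and scanned representations of bounded size, mainly for simple groups. We use his criterion for the chiral spectrum.
- The aim of obtaining families without repeating a multiplet goes back to Georgi [12]. Quark doublets in both quartets and sextets of a weak $SU(4)$ occur in $SU(8)$ models [13].

In this paper we find the minimal three-family representations of $G$, with no assumption on the embedding or on the exotic fermions. We then construct the symmetry breaking, the flavor mixing and the total Lagrangian for the minimal representation that has no repetition. The longer proofs are in the appendices.

## II. Representation of fermions

All fermions are left-handed Weyl fields, and factors are ordered as in Eq. (1). A subscript, called the charge, is six times the hypercharge. One standard model (SM) family is
$$F=(3,2)_1+(\bar3,1)_{-4}+(\bar3,1)_2+(1,2)_{-3}+(1,1)_6 .$$
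We call a representation $\mathcal R$ *admissible* if it has no gauge anomaly and, for some embedding of the SM algebra, it restricts to $3F$ plus a self-conjugate representation. The embedding may be irregular, and color or isospin may lie diagonally in several factors.

**Theorem 1.** *Every admissible representation of $G$ has dimension at least 96. Up to permuting and conjugating the factors, equality holds exactly for*
$$\mathcal R_{\rm I}=(4,4,1)+(4,6,1)+(\bar4,1,\bar4)+(\bar4,1,6)+(1,\bar4,4),\tag{2}$$
$$\mathcal R_{\rm II}=(4,4,1)+(4,6,1)+(\bar4,1,6)+4\,(\bar4,1,1)+4\,(1,\bar4,1).\tag{3}$$
*In both cases the embedding is fixed. It has $4'=3_1+1_{-3}$ and $4_L=2_0+1_0+1_0$, and the charges of $4_R$ are*
$$(3,-3,0,0)\ \text{ for }\mathcal R_{\rm I},\qquad (\tfrac92,-\tfrac32,-\tfrac32,-\tfrac32)\ \text{ for }\mathcal R_{\rm II}.$$
*For $SU(4)^k$ with $k\ge4$, the minimal dimension is 80.*

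The lower bounds and the uniqueness are proved in Appendix A. Note that lepton number as the fourth color is a conclusion of the theorem.

We group $\mathcal R_{\rm I}$ into three fields and decompose them under $SU(4')\times SU(2)_L\times SU(2)_R$. Using $4=2+1+1$ and $6=2+2+1+1$,
$$\begin{aligned}
\Psi&=(4,\,4+6,\,1)\to3\,(4,2,1)+4\,(4,1,1),\\
\Psi^c&=(\bar4,\,1,\,\bar4+6)\to3\,(\bar4,1,2)+4\,(\bar4,1,1),\\
N&=(1,\bar4,4)\to(1,2,2)+2\,(1,2,1)+2\,(1,1,2)+4\,(1,1,1).
\end{aligned}\tag{4}$$
This is three families, with right-handed neutrinos, plus a self-conjugate remainder. The same holds for $\mathcal R_{\rm II}$, where $6_R$ has three charges $+3$ and three charges $-3$. The anomalies are checked in Sec. VI.

With color along the rows, $\Psi$ is the $4\times10$ matrix
$$\Psi=\left(\begin{array}{cccccc|cccc}
u^i&d^i&c^i&s^i&x_1^i&x_2^i&t^i&b^i&x_3^i&x_4^i\\
\nu_e&e&\nu_\mu&\mu&z_1&z_2&\nu_\tau&\tau&z_3&z_4
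\end{array}\right),\qquad i=1,2,3,$$
where the names refer to gauge eigenstates. Two families lie in the sextet and one in the quartet. The exotic fields $x$ and $z$ have electric charges $1/6$ and $-1/2$.

The rest of the main text shows that this representation supports a complete model.

**Theorem 2.** *Add three gauge singlet fermions to $\mathcal R_{\rm I}$. Prescribe any CKM matrix, any Majorana mass matrix for the light neutrinos, and any nonzero charged fermion masses that satisfy*
$$\max(m_d,m_e)<\min(m_s,m_\mu),\qquad \max(m_s,m_\mu)<\min(m_b,m_\tau).\tag{5}$$
*Then there is a renormalizable Lagrangian with the following properties.*

1. *At the global minimum of its tree-level potential, the only particles that are massless in the limit of vanishing electroweak scale $v$ are those of the SM with one Higgs doublet.*
2. *It reproduces the prescribed data at tree level, to leading order in $v$ over the heavy masses.*
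3. *Baryon number is conserved to all orders in perturbation theory.*
4. *All three gauge couplings are asymptotically free at one loop.*

The observed masses satisfy Eq. (5) by wide margins.

## III. Gauge bosons and symmetry breaking

Let $e_a$ and $f_a$ be orthonormal bases of $4_L$ and $4_R$. Isospin acts on $e_1,e_2$, and $f_1,f_2$ have charges $3,-3$. We write $e_{ab}=e_a\wedge e_b$ and $f_{ab}=f_a\wedge f_b$, and denote the fourth color vector by $c$. The breaking scale $\Lambda$ is set to 1.

The scalars are complex. They are listed below, with $k=1,2$.

| Field | Representation | Vacuum value |
|---|---|---|
| $S$ | $(4,1,4)$ | $c\otimes f_1$ |
| $S'$ | $(\bar4,1,4)$ | $c^*\otimes f_2$ |
| $T_k$ | $(4,1,6)$ | $c\otimes f_1\wedge f_{k+2}$ |
| $\eta_k$ | $(1,4,1)$ | $e_{k+2}$ |
| $\zeta$ | $(1,6,1)$ | $e_{34}$ |
| $H$ | $(4,4,1)$ | $0$ |
| $M$ | $(1,\bar4+6,4+6)$ | $M_0$ |

We regard $M$ as a linear map from $4_L+6_L$ to $4_R+6_R$. Its vacuum value vanishes on the isospin doublets and acts on the isosinglets as
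$$M_0:\quad e_3\mapsto f_3,\quad e_4\mapsto f_4,\quad e_{12}\mapsto\frac{f_{12}+f_{34}}{\sqrt2},\quad e_{34}\mapsto\frac{f_{12}-f_{34}}{\sqrt2}.\tag{6}$$

For a doublet $h=h^1e_1+h^2e_2$, put $h'=\bar h^1e_2-\bar h^2e_1$. Define the family triples
$$h_I=(h\wedge e_3,\ h\wedge e_4,\ h),\qquad h'_I=(h'\wedge e_3,\ h'\wedge e_4,\ h'),$$
$$u_J=(f_{13},f_{14},f_1),\qquad d_J=(f_{23},f_{24},f_2).$$

**Proposition.** *Let $K,K'$ be any complex $3\times3$ matrices. The global minima of the potential of Sec. V, at $\epsilon=0$, form the gauge orbit of this vacuum. The only massless physical scalar is one doublet $h$, along the direction*
$$\delta H=c\otimes h,\qquad \delta M^\dagger u_J=K_{JI}h_I,\qquad \delta M^\dagger d_J=K'_{JI}h'_I,\tag{7}$$
*with $\delta M^\dagger=0$ on the range of $M_0$.*

The proof is in Appendix B. It also shows that a small $\epsilon>0$ breaks the electroweak symmetry.

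### A. Chiral flavor bosons

The fields $\eta_k$ break $SU(4)_L$ to $SU(2)_L$, so twelve left-handed flavor bosons become heavy. Eight have electric charge $\pm1/2$, and four are neutral. Among the neutral ones are the bosons of the $SU(2)$ acting on $e_3,e_4$. They rotate the two sextet families into each other, and so play the role of the flavor-changing $Y$ bosons of Ref. [2].

### B. Color bosons

An element of $SU(4')\times SU(4)_R$ fixes $S,S',T_k$ exactly when it acts as $c\mapsto e^{i\alpha}c$ and as ${\rm diag}(e^{-i\alpha},e^{i\alpha},1,1)$ on $4_R$. These elements form the group of color and hypercharge. They also fix $M_0$.

The unbroken algebra is therefore exactly that of the SM, and 33 gauge bosons are massive. Each of $S,S',T_1,T_2$ contributes $g_C^2\Lambda^2/2$ to the squared mass of the leptoquarks $X$, where $g_C$ is the $SU(4')$ coupling. Hence $m_X^2=2g_C^2\Lambda^2$.

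## IV. Flavor mixing

Let $\psi,\psi^c$ be the quartet parts of $\Psi,\Psi^c$, and let $\Sigma$ be the $6_L\to6_R$ block of $M$. We regard $N$ as a map $4_L\to4_R$ and $\Psi^c_i$ as a linear form on $4_R+6_R$. Put $D_J=(T_1,T_2,S)$, and call the gauge singlets $\chi_J$. We take
$$\begin{aligned}
-\mathcal L_Y={}&y_0\,\Psi^c_i(M\Psi^i)+y_1\,{\rm tr}\big(\Sigma^\dagger\,(N\wedge N)\big)+y_2\,\langle S^i,N\psi^i\rangle\\
&+y_3\,\psi^c_i(NH^i)+y_4\,\chi_J\Psi^c_i(D_J^i)+\tfrac12\mu_{IJ}\chi_I\chi_J+{\rm h.c.}
\end{aligned}\tag{8}$$
Here $i$ runs over the four colors, $N\wedge N$ is the induced map $6_L\to6_R$, and $\langle\,,\rangle$ is antilinear in its first argument. The couplings $y_0,y_1,y_2,y_4$ are real and nonzero.

**Heavy fermions.** At $h=0$ the masses arise as follows.

- The $y_0$ term pairs the four $(4,1,1)$ with the four $(\bar4,1,1)$ through the unitary matrix in Eq. (6).
- The field $N$ has four $2\times2$ blocks, corresponding to the four terms in Eq. (4). The $y_1$ term is the sum of their determinants with nonzero coefficients, so it is a nondegenerate mass term.
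- The $y_2$ term adds an off-diagonal block for the isosinglets of electric charge $\pm1/2$. Their mass matrix is block triangular and stays invertible.
- The $y_2$ term also mixes the third lepton doublet $L_3$ with the doublet $L'$ of charge $-3$ in $N$. One combination is heavy. The light one is $\cos\theta\,L_3-\sin\theta\,L'$, with $\sin\theta\cos\theta\ne0$.
- The fields $(\nu^c,\chi)$ have the invertible mass matrix $\begin{pmatrix}0&y_4\\y_4&\mu\end{pmatrix}$.

Thus $32+16+6=54$ of the 99 fermions are heavy, and the remaining 45 form $3F$. With the Proposition and Sec. III, this proves part 1 of Theorem 2.

**Light fermions.** The canonically normalized Higgs field is $nh$, where $n^2=1+\|K\|^2+\|K'\|^2$ and $\|K\|^2={\rm tr}\,K^\dagger K$. Insert Eq. (7) into Eq. (8), and let the rows of each Yukawa matrix label the doublets. Then
$$Y_u=\frac{y_0}{n}K^\dagger,\qquad Y_d=\frac{y_0}{n}K'^\dagger,\qquad Y_e=CY_d+\kappa E_{33}.\tag{9}$$
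Here $C={\rm diag}(1,1,\cos\theta)$, and $E_{33}$ has a single unit entry. The constant $\kappa\propto y_3\sin\theta/n$ comes from the coupling $e^c_3L'h$ and is arbitrary. Every pair $Y_u,Y_d$ is obtained by taking $y_0^2>\|Y_u\|^2+\|Y_d\|^2$ and solving Eq. (9) for $K,K'$.

Mixing with a heavy bidoublet is a known way to separate charged lepton and down quark masses [14]. Here the bidoublet is already part of $\mathcal R_{\rm I}$, and we now show that it suffices. The argument is the standard converse of rank-one interlacing [15].

Measure masses in units of $v$. Choose $\beta_1$ and $\beta_2$ strictly inside the two gaps of Eq. (5), and set $b=(0,\beta_1^2,\beta_2^2)$. For either triple of masses, let $p(x)=\prod_j(x-m_j^2)$ and define a real row vector $r$ by
$$r_k^2=-\frac{p(b_k)}{\prod_{l\ne k}(b_k-b_l)} .$$
The right side is positive because $0<m_1<\beta_1<m_2<\beta_2<m_3$.

Let $Z(r)$ be the matrix with rows $(0,\beta_1,0)$, $(0,0,\beta_2)$ and $r$. Then
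$$\det(x-Z^TZ)=\prod_l(x-b_l)-\sum_kr_k^2\prod_{l\ne k}(x-b_l).$$
This monic cubic agrees with $p$ at the three points $b_k$, so it equals $p$. Hence $Z(r)$ has singular values $m_j$.

Call the two rows obtained in this way $r_d$ and $r_e$. Choose an orthogonal matrix $O$ and a number $\kappa$ with $(r_e-\cos\theta\,r_d)O=(0,0,\kappa)$. For $Y_d=Z(r_d)O$, Eq. (9) gives $Y_e=Z(r_e)O$. Both spectra are reproduced. The matrix $Y_u$ is still free, so it can be chosen to give the prescribed up quark masses and CKM matrix.

**Neutrinos.** The light doublets couple to $\nu^c$ through $CY_u$. Integrating out $(\nu^c,\chi)$ gives the seesaw of Ref. [16]. The four neutral isosinglets in $N$ do not mix with $(\nu^c,\chi)$. They couple to the light leptons only through $L'$, so they contribute to a single entry. There are no isospin triplets. Therefore
$$m_\nu=\frac{v^2}{y_4^2\Lambda^2}\,CY_u\,\mu\,Y_u^TC+\delta\,E_{33},\tag{10}$$
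where $\delta$ is independent of $\mu$. Since $CY_u$ is invertible, Eq. (10) can be solved for the symmetric matrix $\mu$, whatever $m_\nu$ is prescribed. In particular, every PMNS matrix occurs. This proves part 2.

## V. Total Lagrangian and gauge invariance

The total Lagrangian is
$$\mathcal L=\mathcal L_{\rm YM}+\mathcal L_{\rm kin}+\mathcal L_Y-V,$$
with the usual Yang-Mills and covariant kinetic terms.

To define $V$ we use two antilinear covariant operations. The first is the contraction
$$\iota(u)(a\wedge b)=\langle u,a\rangle b-\langle u,b\rangle a .$$
The second is the conjugate Hodge dual on a sextet. It interchanges
$$e_{12}\leftrightarrow e_{34},\qquad e_{13}\leftrightarrow-e_{24},\qquad e_{14}\leftrightarrow e_{23},$$
and acts in the same way on the $f_{ab}$. We denote it by a tilde. Antilinear operations conjugate the color index, and repeated color indices are summed. Define
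$$\begin{aligned}
&\xi_k=\iota(S^i)T_k^i, &&\omega=S^i\wedge S'_i,\\
&\ell=(\eta_1,\eta_2,\tilde\zeta,\zeta), &&w=(\xi_1,\xi_2,\omega,\tilde\omega),\\
&D=(T_1,T_2,S), &&D'=(\tilde T_2,-\tilde T_1,S'),\\
&A=(H\wedge\eta_1,\ H\wedge\eta_2,\ H), &&A'=\big(\widetilde{H\wedge\eta_2},\ -\widetilde{H\wedge\eta_1},\ \iota(H)\tilde\zeta\big).
\end{aligned}$$
Let $m$ be the unitary $4\times4$ matrix of Eq. (6), from the basis $(e_3,e_4,e_{12},e_{34})$ to the basis $(f_3,f_4,f_{12},f_{34})$. Consider the following equations.

- **(a)** $\langle\eta_k,\eta_l\rangle=\delta_{kl}$ and $\zeta=\eta_1\wedge\eta_2$.
- **(b)** All $2\times2$ minors of the $4\times24$ matrix with rows $(S^i,\overline{S'_i},T_1^i,T_2^i,H^i)$ vanish.
- **(c)** $|S|^2=|S'|^2=1$, $\ \langle S'_i,S^j\rangle=0$, $\ S^i\wedge T_k^j=0$, $\ \iota(S'_i)T_k^j=0$, and $\langle T_k^i,T_l^i\rangle=\delta_{kl}$.
- **(d)** $\xi_2+\iota(S'_i)\widetilde{T_1^i}=0$.
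- **(e)** $\langle\eta_k,H^i\rangle=0$ and $|H|^2=\epsilon$.
- **(f)** $M\ell_p=\sum_q m_{qp}w_q$ and $M^\dagger M=\sum_p\ell_p\ell_p^\dagger$.
- **(g)** $M^\dagger D_J=K_{JI}A_I$ and $M^\dagger D'_J=K'_{JI}A'_I$.

Each equation is $G$-covariant and has degree at most two in the scalars. We set
$$V=\lambda\sum_{\rm (a)-(g)}\big|\text{left side}-\text{right side}\big|^2,\qquad\lambda>0.\tag{11}$$
This potential is gauge invariant and renormalizable.

No term of $\mathcal L$ uses the antisymmetric tensor of $SU(4')$. The Lagrangian is therefore invariant under the color transformation ${\rm diag}(e^{i\alpha/3},e^{i\alpha/3},e^{i\alpha/3},1)$. This is baryon number, and it fixes the vacuum, which proves part 3.

The one-loop running is $16\pi^2\,dg/dt=-b\,g^3$, where $t$ is the logarithm of the scale and $b=(44-2T_f-T_s)/3$. Here $T_f$ and $T_s$ are the total indices of the Weyl fermions and the complex scalars. From $T(4)=1/2$ and $T(6)=1$ we obtain:

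| | $SU(4')$ | $SU(4)_L$ | $SU(4)_R$ |
|---|---|---|---|
| $T_f$ | 10 | 8 | 8 |
| $T_s$ | 12 | 19 | 27 |
| $b$ | 4 | 3 | 1/3 |

All three coefficients are positive. This proves part 4 and completes the proof of Theorem 2.

## VI. Gauge anomaly

The anomaly coefficients are $\mathcal A(4)=1$, $\mathcal A(6)=\mathcal A(15)=0$ and $\mathcal A(10)=8$, with the opposite sign for conjugates. Mixed anomalies vanish because the generators are traceless. There is no Witten anomaly because $\pi_4(SU(4))=0$.

The color anomaly of $\mathcal R_{\rm I}$ is $4+6-4-6=0$, and each flavor anomaly is $4-4=0$. For $\mathcal R_{\rm II}$, the color and left anomalies cancel in the same way, and the right anomaly is zero term by term.

The chiral halves of a single $4\times4$ Dirac matrix instead have flavor anomalies $\pm4$. The cancellation argued in Ref. [2] would require $\epsilon^{\mu\nu\rho\sigma}F^b_{\mu\nu}F^c_{\rho\sigma}$ to be antisymmetric in $b,c$, but it is symmetric. In $\mathcal R_{\rm I}$ these anomalies are canceled by $N$.

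## VII. Conclusions and discussion

Three families in the Pati-Salam group $SU(4)^3$ require 96 Weyl fermions. There are exactly two minimal representations, and only $\mathcal R_{\rm I}$ is free of repetition. It divides the families as $2+1$, and it admits a complete renormalizable model in which the leptoquarks and the flavor-changing bosons are heavy.

Both minimal spectra contain color singlets of electric charge $\pm1/2$, as does the model of Ref. [4]. The lightest fractionally charged state is stable, so a viable cosmology must dilute it.

Theorem 2 is an existence result. The masses and mixings are accommodated rather than predicted, the electroweak scale is tuned, and Eqs. (8) and (11) are particular choices among the allowed couplings. We have not studied the running of the Yukawa and quartic couplings.

## Appendix A: Proof of Theorem 1

Deleting a self-conjugate multiplet or a conjugate pair preserves admissibility. We may therefore assume that $\mathcal R$ contains neither, and that $\dim\mathcal R\le96$. For three factors we must show that $\mathcal R$ is $\mathcal R_{\rm I}$ or $\mathcal R_{\rm II}$.

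A *quartet* is a $4$ or $\bar4$ of one factor. A factor is *colored* if $SU(3)$ acts in it. After conjugation its $4$ is $3_a+1_{-3a}$, and isospin acts trivially on it. The remaining factors are *flavor* factors. Each irreducible term of $\mathcal R$ has the form $\rho\otimes\sigma$, where $\rho$ represents the colored factors and $\sigma$ the flavor factors.

The nontrivial irreducible representations of $SU(4)$ of dimension at most 20 are $4,6,10,15,20,20',20''$ and their conjugates. Of these, $6,15,20'$ are real [17]. The *type* of a flavor factor is the isospin content of its $4$. Taking the antisymmetric and symmetric squares gives the following table for the factors in which isospin acts.

| $4$ | $6$ | $10$ |
|---|---|---|
| $2+1+1$ | $2+2+1+1$ | $3+2+2+1+1+1$ |
| $2+2$ | $3+1+1+1$ | $3+3+3+1$ |
| $3+1$ | $3+3$ | $5+3+1+1$ |
| $4$ | $5+1$ | $7+3$ |

### 1. A dimension count, for any number of factors

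Let $n(\rho)$ be the number of color triplets in $\rho$ minus the number of antitriplets. Put $w(\rho)=\dim\rho-4|n(\rho)|$.

The $SU(4)$ representation with highest weight $\lambda$ contains each $U(3)$ representation $\mu$ with
$$\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\lambda_3\ge\mu_3\ge\lambda_4$$
exactly once. A triplet $\mu=(j+1,j,j)$ forces $j=\lambda_3$, and an antitriplet $\mu=(j,j,j-1)$ forces $j=\lambda_2$. Hence $|n|\le1$ for an irreducible representation of one factor. Since $n(6)=0$, we get
$$w(\rho)=0\ \text{ for a quartet},\qquad w(\rho)\ge6\ \text{ for any other }\rho\ne1.\tag{A1}$$
This also holds if $\rho$ involves several colored factors. To see it, restrict $\rho$ to their diagonal $SU(4)$. The highest component has dimension at least 10, and $w$ of a sum is at least the sum of the $w$'s.

Summing over the terms of $\mathcal R$, define
$$P=\bigoplus_{n(\rho)>0}n(\rho)\,\sigma,\qquad P'=\bigoplus_{n(\rho)<0}|n(\rho)|\,\sigma,\qquad W=\sum_{\rho\ne1}w(\rho)\dim\sigma .$$
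Let $Z$ be the sum of the terms with $\rho=1$. The net quark content of three families gives, under isospin,
$$P-P'=3\times\mathbf 2-6\times\mathbf 1 .\tag{A2}$$
So $P$ and $P'$ have the same dimension $d$, and
$$\dim\mathcal R=8d+W+\dim Z.\tag{A3}$$

In particular $d\le12$, so each nontrivial constituent of $P$ or $P'$ is a quartet, sextet or decuplet of a single factor. By the table, each contains at most two doublets. The number is odd only for a quartet of type $2+1+1$. Equation (A2) therefore has two consequences.

- $P$ has at least two nontrivial constituents, so $d\ge8$.
- Some factor $L$ of type $2+1+1$ has an odd number of quartets in $P\oplus P'$.

Call $\mathcal R$ *plain* if $\rho$ is a quartet in every term where both $\rho$ and $\sigma$ are nontrivial.

If $\mathcal R$ is plain, these terms contribute $4\bmod8$ to the $L$ anomaly, and $Z$ must cancel this. Below dimension 16, only quartets have an anomaly that is not divisible by 8. Hence $\dim Z\ge16$ and $d\le10$. If $\dim Z=16$, then $Z$ is either four identical $L$ quartets or one bifundamental involving $L$.

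If $\mathcal R$ is not plain, Eq. (A1) gives $W\ge24$, so $d\le9$.

In both cases $\dim\mathcal R\ge80$. Four factors attain this bound with
$$(4,4,1,1)+(4,1,4,1)+(\bar4,1,1,6)+2\,(\bar4,1,1,1)+(1,\bar4,\bar4,1).$$
Here the four quartets are embedded as $3_1+1_{-3}$, as $2_0+1_0+1_0$, as $2_0+2_0$, and as the $4_R$ of $\mathcal R_{\rm II}$. Any further factors may act trivially. This proves the statement for $k\ge4$.

From now on there are three factors. Since $d\le10$, either $P$ consists of two quartets and $d-8$ trivial representations, or it consists of a quartet and a sextet.

### 2. Two quartets are impossible

Two quartets contain at least three doublets only if one belongs to a factor $B$ of type $2+2$. The factors are then $B$, $L$ and one colored factor. Not distinguishing $4$ from $\bar4$, Eq. (A2) leaves two cases:
$$\begin{aligned}
(\alpha)\quad&P=4_B+4_L+(d-8)\times1,&&P'=d\times1;\\
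(\beta)\quad&P=4_B+4_B+(d-8)\times1,&&P'=4_L+(d-4)\times1.
\end{aligned}$$

*Suppose that $\mathcal R$ is plain.* Then $W\le16$. A term contributing to $W$ has $\sigma=1$, and $\rho$ is a $10$, $20$, $20''$ or a conjugate. Each of these contains one unpaired color sextet or antisextet. A term of dimension 20 has $w\ge16$, which leaves no room for a partner. A $10$ could only be balanced by a $\overline{10}$, and conjugate pairs have been deleted. So $W=0$.

The absence of conjugate pairs now also excludes trivial constituents of $P$, so $d=8$. In case $(\alpha)$ there are eight isosinglet antitriplets of equal charge, and only two isosinglet triplets. In case $(\beta)$ there are four such antitriplets and no isosinglet triplets. In both cases more than three antitriplets of equal charge remain chiral, which is a contradiction.

*Suppose that $\mathcal R$ is not plain.* Since $W\le32$, exactly one term violates plainness, and it has $\dim\sigma=4$ and $\dim\rho\le12$. If $\rho$ were a decuplet, its color sextets of nonzero isospin would have no partner. So $\rho=6$ and $\dim Z\le8$.

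The terms in which $\rho$ is a quartet still contribute $4\bmod8$ to the $L$ anomaly, and $Z$ contributes at most 2 in absolute value. Cancellation forces $\sigma$ to be an $L$ quartet and $Z$ to be two $L$ quartets. Equation (A3) then gives $d=8$ and $W=24$. The $B$ anomaly excludes case $(\alpha)$.

For case $(\beta)$, let $t^q$ denote charge $q$. Since $6=3_{-2a}+\bar3_{2a}$, the net triplet content must satisfy
$$t^a(P-\overline{P'})+t^{-2a}(\sigma-\bar\sigma)=3\,(t\,\mathbf 2-t^4-t^{-2}).$$
The isosinglet part of the left side contains $-4t^a$ and has only two positive terms. Hence $a=4$ or $a=-2$.

The doublets of each $B$ quartet have charges $\pm\gamma$. The doublet part of the equation is therefore
$$2t^{a+\gamma}+2t^{a-\gamma}+t^p=3t+t^q+t^{p'},\qquad p+p'=-4a,$$
where $t^q$ comes from $P'$, and $t^p,t^{p'}$ come from $\sigma,\bar\sigma$. Since $a\ne1$, the term $3t$ requires $p=1$ and exactly one of $a\pm\gamma$ to equal 1. The other equals $2a-1$ and occurs twice, so $p'=2a-1$. Then $2a=-4a$, so $a=0$, which is a contradiction.

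### 3. A quartet and a sextet

Now $d=10$. Hence $\mathcal R$ is plain, $W=0$, $\dim Z=16$ and $\dim\mathcal R=96$. The sextet must contain doublets, so it has type $2+1+1$.

If the quartet had type $2+2$, there would be one colored factor, and $P'$ would be $4_L+6\times1$. Six antitriplets of equal charge would then have only two isosinglet triplets to pair with, which is impossible.

So the quartet also has type $2+1+1$. Then $P$ has three doublets and four isosinglets, and isospin acts trivially on $P'$. All three colored doublets must have charge 1. The sextet is real, so its two doublets have opposite charges. This forces $a=1$ for the colored factor that accompanies it.

If $P'$ were trivial, the anomaly of that colored factor would require at least six copies of its $\bar4$. They would give six antitriplets of charge $-1$. At most four could pair up, and $F$ has no such field. Hence $P'$ is nontrivial under a flavor factor $R$ in which isospin acts trivially. The three factors are therefore color, $L$ and $R$.

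After conjugating $L$ if necessary, $P=4_L+6_L$. Write
$$4_L=2_e+1_{b_1}+1_{b_2},\qquad 2e+b_1+b_2=0 .$$
The three doublets of $P$ have charges $e$, $e+b_1$ and $e+b_2$. Since $a=1$, all three vanish, so $e=b_1=b_2=0$. The isosinglet quarks then require
$$\overline{P'}=3t^3+3t^{-3}+4.\tag{A4}$$
The $L$ anomaly leaves two choices for $Z$.

*First choice: $Z=(1,\bar4,4)$,* after conjugating $R$ if necessary. The $R$ anomaly gives $\mathcal A(P')=-1$. So $P'$ is $\bar4+6$ or $\bar4+6\times1$, and the second has too many neutral states for Eq. (A4). The sextet is self-conjugate, so Eq. (A4) makes the charges of $4_R$ symmetric under a change of sign, with values in $\{0,\pm3\}$. They cannot all vanish. The choice $(3,3,-3,-3)$ would give charges $\pm6$ in the sextet. This leaves $(3,-3,0,0)$, which is $\mathcal R_{\rm I}$.

*Second choice: $Z=4\,(1,\bar4,1)$.* Now $\mathcal A(P')=0$, so $P'$ is $4+\bar4+2\times1$ or $6+4\times1$. In the first case $4_R$ would have one zero charge and three charges $\pm3$, which cannot sum to zero. In the second case the traceless charges $q_j$ of $4_R$ satisfy $q_1+q_j=\pm3$ for $j=2,3,4$. Up to order and overall sign, the only solution is $(\frac92,-\frac32,-\frac32,-\frac32)$. This is $\mathcal R_{\rm II}$. ∎

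## Appendix B: The vacuum and the light doublet

### 1. The zeros of $V$ at $\epsilon=0$

Equation (a) makes $\eta_1,\eta_2$ orthonormal. An $SU(4)_L$ transformation takes them to $e_3,e_4$, and then $\zeta=e_{34}$.

By (b) and $|S|=1$, the matrix in (b) has rank one. An $SU(4')$ transformation therefore gives
$$S=c\otimes s,\qquad S'=c^*\otimes s',\qquad T_k=c\otimes t_k .$$
By (c), $s$ and $s'$ are orthonormal, and an $SU(4)_R$ transformation takes them to $f_1,f_2$. The rest of (c) gives $t_k=f_1\wedge\xi_k$, with $\xi_1,\xi_2$ orthonormal in the span of $f_3,f_4$. The remaining $SU(2)$ sets $\xi_1=f_3$ and $\xi_2=e^{i\varphi}f_4$. Since $\iota(f_2)\tilde f_{13}=-f_4$, equation (d) gives $\varphi=0$.

At this point
$$\ell=(e_3,e_4,e_{12},e_{34}),\qquad w=(f_3,f_4,f_{12},f_{34}),\qquad D_J=c\otimes u_J,\qquad D'_J=c^*\otimes d_J .$$
Equation (e) gives $H=0$. The first equation in (f) fixes $M$ on the $\ell_p$, and the second makes it vanish on their orthogonal complement. Hence $M=M_0$. Equation (g) holds because the $u_J$ and $d_J$ are orthogonal to the range of $M_0$.

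The zeros of the nonnegative function $V$ are therefore exactly one gauge orbit.

### 2. The massless scalars

Since $V$ is a sum of squares, the kernel of its Hessian is the solution space of the linearized equations.

The linearization of (b) says that the variation is tangent to the rank-one matrices. It is a change of $c$ plus a variation proportional to $c$. The linearized orthonormality conditions give tangent vectors to the spaces of orthonormal pairs, on which $SU(4)$ acts transitively. We can thus subtract gauge variations to make $\eta_k,\zeta,c,s,s'$ fixed.

The rest of (c) then restricts $\delta\xi_k$ to a $u(2)$ rotation of $f_3,f_4$. Its $su(2)$ part is a gauge variation, and (d) removes the remaining phase. Only $\delta H$ and $\delta M$ are left.

Equations (b) and (e) give $\delta H=c\otimes h$, with $h$ in the span of $e_1,e_2$. Direct substitution gives $\delta A_I=c\otimes h_I$ and $\delta A'_I=c^*\otimes h'_I$.

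The first equation in (f) gives $\delta M\ell_p=0$. The second gives $M_0^\dagger\,\delta M\,x=0$ for every $x$ orthogonal to the $\ell_p$. Hence $\delta M^\dagger$ vanishes on the range of $M_0$. The vectors $u_J,d_J$ span the complement of this range, and on them (g) gives Eq. (7).

Conversely, Eq. (7) solves all the linearized equations for every $h$. This proves the Proposition. ∎

### 3. Electroweak breaking

For $\epsilon>0$, the potential is $V_0-2\lambda\epsilon|H|^2$ up to a constant, where $V_0$ is its value at $\epsilon=0$. Equations (a), (c), (e) and (f) show that $V_0$ grows without bound in every field direction, and that $V_0\ge\lambda|H|^4$. The global minima therefore approach the orbit above as $\epsilon\to0$.

Eliminating the massive scalars gives, at leading order,
$$V_{\rm eff}=-2\lambda\epsilon|h|^2+\lambda'|h|^4,\qquad\lambda'\ge\lambda>0 .$$
This is the SM Higgs potential, with $v^2$ of order $\epsilon\Lambda^2$.
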